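\documentclass[12pt]{article}

\usepackage{a4wide}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}

\title{A short proof that triangle-free planar graphs split into a forest and a subcubic forest}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Feghali and \v{S}\'amal proved that the vertices of a triangle-free planar graph can be partitioned into two induced forests, one of which has maximum degree at most $3$. We give a short, self-contained proof. It surrounds the graph by three auxiliary vertices, and its induction step contracts one or two vertices into one of them.
\end{abstract}

This note concerns a question raised by Dross, Montassier and Pinlou \cite{DMP}.

\begin{problem}\label{problem}
What is the least $d$ for which every triangle-free planar graph has a vertex partition into two induced forests, one of them of maximum degree at most $d$?
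\end{problem}

They obtained $d \leq 5$ by discharging. The degree cannot be bounded in both parts \cite{MO}. Raspaud and Wang \cite{RW} conjectured that $d=0$, which would imply Gr\"otzsch's theorem \cite{Gr}. For girth at least five this was proved by Borodin and Glebov \cite{BG}, and again by Kawarabayashi and Thomassen \cite{KT}, who also asked about the triangle-free case.

Our aim is a simpler proof of the following theorem of Feghali and \v{S}\'amal \cite{FS}.

\begin{theorem}\label{thm:main}
The vertex set of a triangle-free planar graph can be partitioned into two sets, one inducing a forest and the other inducing a forest of maximum degree at most three.
\end{theorem}

Liu and Xu \cite{LX} have since refined the argument of \cite{FS} to obtain $d \leq 2$, a bound that we do not recover. Both proofs carry a precolored path through the induction, together with a condition that forbids certain monochromatic paths. Both have reductions for cut vertices, chords, paths of length two across the outer cycle and separating $4$-cycles, and end with a case analysis of the outer cycle. Our induction hypothesis has neither the precolored path nor the condition on monochromatic paths. It allows three independent sets of vertices with a prescribed color, instead of one. A single extension lemma and an extremal choice of a $4$-cycle then lead to one final reduction.

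Several ingredients are borrowed. The general method is that of Thomassen \cite{T}, as adapted in \cite{KT, FS}. From \cite{FS} we take the independent set of boundary vertices forced into the unrestricted forest, the tighter degree bound on the boundary, and the step that removes one or two boundary vertices and forces the color of all but at most one of their neighbors. Inductions on a boundary cut into two or three parts appear in other settings in \cite{Poh, DJMMUW}, and identifying two vertices of a face is familiar from proofs of Gr\"otzsch's theorem.

\section{Proof of Theorem \ref{thm:main}}

Graphs are finite and simple. The \emph{interior} of a cycle in a plane graph is the bounded open region that it encloses, and whatever lies in that region is \emph{inside} the cycle.

A \emph{frame} $F=(H,Q_1,Q_2,Q_3)$ consists of
\begin{itemize}
\item a plane graph $H$ whose outer face is bounded by a triangle $r_1r_2r_3$, such that $G=H-\{r_1,r_2,r_3\}$ is triangle-free, and
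\item for each $i\in\{1,2,3\}$, a possibly empty independent set $Q_i$ of $G$, all of whose vertices are adjacent to $r_i$.
\end{itemize}
We call $r_1,r_2,r_3$ the \emph{roots} and put $Q=Q_1\cup Q_2\cup Q_3$; this union need not be independent. The vertices of $G-Q$ are \emph{free}. The \emph{weight} of $F$ is $|V(G)|$ plus the number of free vertices. For a cycle $C$ of $H$, we write $F_C$ for the frame obtained by deleting all vertices inside $C$. Note that a root is never inside a cycle.

A coloring of $V(G)$ with red and blue is \emph{valid} for $F$ if
\begin{itemize}
\item[(V1)] every vertex of $Q$ is blue;
\item[(V2)] no cycle of $G$ is monochromatic;
\item[(V3)] every red vertex has at most three neighbors in $H$ that are red or are roots.
\end{itemize}
The roots themselves are not colored.

The reason for having three roots is that the inside of a short colored cycle is again a frame.

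\begin{lemma}\label{lem:extend}
Let $F$ be a frame such that every frame of smaller weight has a valid coloring. Let $C$ be a triangle of $H$ or a $4$-cycle of $G$, and suppose that $C$ contains a free vertex. If $\varphi$ is a valid coloring of $F_C$ in which the blue vertices of $C$, if there are any, induce a path, then $\varphi$ extends to a valid coloring of $F$.
\end{lemma}

\begin{proof}
Write $C=v_1v_2v_3$ or $C=v_1v_2v_3v_4$. In the second case $C$ is not monochromatic, so we may take $v_1$ red and $v_4$ blue. Start with the subgraph of $H$ formed by $C$ and everything inside it, and for $i\in\{1,2,3\}$ define $t_i$ and $Q_i'$ as follows.
\begin{itemize}
\item If $v_i$ is a root $r_j$, then $t_i=v_i$ and $Q'_i$ consists of the vertices of $Q_j$ inside $C$.
\item If $v_i$ is red, then $t_i=v_i$ and $Q'_i$ consists of the neighbors of $v_i$ inside $C$, together with $v_4$ if $i=1$ and $C$ is a $4$-cycle.
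\item If $v_i$ is blue, then $t_i$ is a new vertex, drawn outside $C$ and joined to $v_i$, and $Q'_i=\{v_i\}$.
\end{itemize}
Each $Q'_i$ is independent, in the second case because $G$ is triangle-free. Draw the missing edges of the triangle $t_1t_2t_3$ outside $C$, so that this triangle bounds the outer face. We obtain a frame $F'$ with roots $t_1,t_2,t_3$. Its other vertices are the blue vertices of $C$ and the vertices inside $C$. As $C$ has no chord, they induce the same graph as in $G$.

The set $Q'_1\cup Q'_2\cup Q'_3$ contains the blue vertices of $C$. It also contains every vertex of $Q$ inside $C$, since a root adjacent to a vertex inside $C$ lies on $C$. So the free vertices of $F'$ are free vertices of $F$ inside $C$. Since $C$ contains a free vertex of $F$, the frame $F'$ has smaller weight than $F$, and hence has a valid coloring $\varphi'$.

The colorings $\varphi$ and $\varphi'$ agree where both are defined, and their union satisfies (V1). No red vertex of $C$ has a red neighbor inside $C$, so there is no red cycle. For the same reason, and because the roots of $F$ on $C$ are roots of $F'$, condition (V3) is inherited from $\varphi$ and $\varphi'$. The blue subgraph is the union of two forests whose intersection is a path or is empty, so it is a forest.
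\end{proof}

To deduce Theorem \ref{thm:main} from the next statement, draw a new triangle around the given graph and take $Q_1=Q_2=Q_3=\emptyset$.

\begin{theorem}\label{thm:frame}
Every frame has a valid coloring.
\end{theorem}

Suppose that Theorem \ref{thm:frame} fails. From now on, $F=(H,Q_1,Q_2,Q_3)$ is a counterexample of minimum weight and, subject to that, with as many edges as possible.

\begin{lemma}\label{lem:basic}
The frame $F$ has the following properties.
\begin{itemize}
\item[\normalfont(a)] The interior of every triangle of $H$ that contains a free vertex is a face.
\item[\normalfont(b)] A root is adjacent to every other vertex with which it shares a face.
\item[\normalfont(c)] Every free neighbor of $r_i$ has a neighbor in $Q_i$.
\item[\normalfont(d)] Some root has a free neighbor.
\end{itemize}
\end{lemma}

\begin{proof}
If a triangle $C$ as in (a) has a vertex inside it, then $F_C$ has a valid coloring, which extends to $F$ by Lemma \ref{lem:extend}. If (b) fails, adding the missing edge gives a counterexample of the same weight with more edges. If (c) fails, adding the offending vertex to $Q_i$ gives a counterexample of smaller weight.

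For (d), note that $G$ has a cycle, since otherwise we could color it all blue. So the boundary of the outer face of $G$ contains a cycle $K$. Every vertex of $K$ shares a face of $H$ with a root, and so is adjacent to a root by (b). Suppose that no vertex of $K$ is free. As $K$ has length at least four, two of its vertices $a,b$ lie in the same set $Q_i$, say in $Q_1$. The two neighbors $c,c'$ of $a$ on $K$ then lie in $Q_2\cup Q_3$, and they separate $a$ from $b$ on $K$. But the path $ar_1b$ and a path from $c$ to $c'$ through $\{r_2,r_3\}$ are disjoint and both run outside $K$, contrary to planarity.
\end{proof}

By symmetry we may assume that $r=r_1$ has a free neighbor. A \emph{gap} is the vertex set of a component of the graph induced by the free neighbors of $r$. Thus a gap exists, and
\begin{itemize}
\item[($\ast$)] a free vertex that is not in a gap $X$ but has a neighbor in $X$ is not adjacent to $r$.
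\end{itemize}

\begin{lemma}\label{lem:gap}
A gap has at most two vertices. If it has two, then neither is adjacent to $r_2$ or $r_3$.
\end{lemma}

\begin{proof}
Let $x$ lie in a gap. The edge $rx$ is on at most two faces, so by Lemma \ref{lem:basic}(a) the vertices $r$ and $x$ have at most two common neighbors. One of these is in $Q_1$ by Lemma \ref{lem:basic}(c). Hence $x$ has at most one neighbor among $r_2$, $r_3$ and the vertices of its gap.
\end{proof}

We would like to color a gap $X$ red, contract it into $r$, and add its free neighbors to $Q_1$. Two kinds of $4$-cycle can prevent the enlarged set from being independent, and we call them the \emph{obstacles} of $X$:
\begin{itemize}
\item a \emph{near} obstacle is a $4$-cycle of $G$ through the edge $xy$, where $X=\{x,y\}$;
\item a \emph{far} obstacle is a $4$-cycle $rxuq$, where $x\in X$, the vertex $u$ is free, and $q\in Q_1$ has no neighbor in $X$.
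\end{itemize}
In a far obstacle $u\notin X$, so $u$ is not adjacent to $r$ by ($\ast$).

\begin{lemma}\label{lem:choice}
There is a gap $X$ such that either
\begin{itemize}
\item[\normalfont(i)] $X$ has no obstacle, or
\item[\normalfont(ii)] $X$ has a near obstacle $D$ with a vertex $z\notin X\cup Q_1$ such that every obstacle of $X$ having no vertex inside $D$ passes through $z$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose first that some gap $X$ has no far obstacle. If (i) fails, then $X=\{x,y\}$ has a near obstacle. Choose one, $D$, with inclusion-wise maximal interior. The two vertices of $D-X$ are adjacent, so one of them, $z$, is not in $Q_1$. Let $D'$ be a near obstacle of $X$ with no vertex inside $D$. Since $D$ has no chord, $D'$ avoids the interior of $D$. Both cycles have the face $rxy$ outside them, so both enclose the face on the other side of $xy$. Hence the interior of $D'$ contains that of $D$. By maximality $D'=D$, and (ii) holds.

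Suppose now that every gap has a far obstacle. Among the far obstacles of all gaps, choose $C=rx_0uq$ with inclusion-wise minimal interior, and let $X_0$ be the gap containing $x_0$. Turning around $q$ from $qr$ towards $qu$ through the interior of $C$, let $qy$ be the first edge after $qr$. Then $y$ shares a face with $r$, so it is adjacent to $r$ by Lemma \ref{lem:basic}(b). In particular $y\neq u$. Also $y\notin X_0$, since $q$ has no neighbor there. So $y$ is inside $C$, and is therefore not adjacent to $r_2$ or $r_3$. Being a neighbor of $q$, it is not in $Q_1$ either. Thus $y$ is free and belongs to a gap $X\neq X_0$. This gap is connected and disjoint from $C$, so it lies inside $C$.

We claim that every far obstacle $rx'u'q'$ of $X$ has $u'=u$. Otherwise $u'$, which is free and not adjacent to $r$, is not on $C$, and so is inside $C$. The vertex $q'$ is not on $C$ either, because $q$ has the neighbor $y$ in $X$ and $q'$ has none. Thus $x'$, $u'$ and $q'$ are all inside $C$, contradicting the minimality of $C$.

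Since $X$ has a far obstacle, $u$ has a neighbor $x\in X$, and $x\neq y$ as $G$ is triangle-free. So $X=\{x,y\}$, and $D=xyqu$ is a near obstacle. To prove (ii) with $z=u$, it remains to consider a near obstacle $xywn$ with no vertex inside $D$. The triangles $rxy$ and $ryq$ bound faces, so every edge at $y$ other than $yx$, $yr$ and $yq$ runs inside $D$. Hence $w=q$. By the choice of $y$, every edge at $q$ that runs inside $C$, other than $qy$, runs inside $D$. Hence $n$ is not inside $C$. As $n$ is adjacent to $x$, it lies on $C$, and as it is a neighbor of $q$ in $G$, it is $u$.
\end{proof}

All that is left is to carry out the contraction.

\begin{proof}[Proof of Theorem \ref{thm:frame}]
Let $X$ be a gap given by Lemma \ref{lem:choice}. In case (i) put $F_0=F$ and $Z=\emptyset$, and in case (ii) put $F_0=F_D$ and $Z=\{z\}$. In both cases every obstacle of $X$ that is present in $F_0$ meets $Z$. Let $N$ be the set of free vertices of $F_0$ that are not in $X$ and have a neighbor in $X$, and put
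\[
Q_1'=Q_1\cup (N\setminus Z).
\]
Note that $Q'_1$ is disjoint from $Z$.

The set $Q'_1$ is independent. Indeed, suppose that it contains an edge $ab$. We may assume that $a\in N$, so $a$ has a neighbor $x\in X$. If $b$ has a neighbor $y\in X$, then $y\neq x$ and $xyba$ is a near obstacle. If not, then $b\in Q_1$ and $rxab$ is a far obstacle. Either way we have an obstacle in $F_0$ that misses $Z$, which is impossible.

In the plane graph of $F_0$, contract $X\cup\{r\}$ into the single vertex $r$, and discard loops and parallel edges while keeping the outer triangle. The effect on the non-root vertices is just to delete $X$, and every vertex of $Q'_1$ is now adjacent to $r$. With the sets $Q'_1,Q_2,Q_3$ we therefore have a frame $F'$ of smaller weight than $F$. Take a valid coloring of $F'$ and color $X$ red. We check that the result is valid for $F_0$.

Condition (V1) is clear, and the blue subgraph has not changed. The only vertex outside $X$ that can be a red neighbor of $X$ is $z$, and $z$ has exactly one neighbor in $X$. So the red forest has gained a vertex or an edge, attached to the rest by at most one edge, and (V2) holds. For (V3), if $|X|=1$ then $Z=\emptyset$ and the vertex of $X$ has no red neighbor. If $|X|=2$, then by Lemma \ref{lem:gap} each vertex of $X$ counts only $r$, the other vertex of $X$, and possibly $z$. If $z$ is red, then it is free, so by ($\ast$) it is not adjacent to $r$ in $F_0$. It is adjacent to $r$ in $F'$, so on returning to $F_0$ it merely exchanges $r$ for its one neighbor in $X$. The count at every other red vertex is unchanged.

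Thus $F_0$ has a valid coloring in which $X$ is red. In case (i) this is a valid coloring of $F$. In case (ii) the blue vertices of $D$ lie on the edge $D-X$, so Lemma \ref{lem:extend} extends it to a valid coloring of $F$. Both contradict the choice of $F$.
\end{proof}

\end{document}
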